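\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\col}{\,{:}\,}
\newcommand{\lgf}[1]{\lfloor\log_2 #1\rfloor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title[Pre-Images in Solvable Extensions]{Uniform Bounds on Quadratic
Pre-Images in Infinite Solvable Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ and $c$ lie in a number field $K$. The number of iterated pre-images
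of $a$ under $x^2+c$ having bounded degree over $K$ is known to be bounded
independently of $c$. We prove that this remains true when $K$ is replaced by
its maximal solvable extension of derived length at most $r$. The result holds
for every $r$, every $a$, and every $c\ne0,-2$, and these two parameters must
be excluded. Solvability can be replaced by an arbitrary group law if $c$
avoids an explicit set containing no rational numbers and no algebraic
integers. We also determine the least number of iterations after which, for
every $a$, such pre-images exist for only finitely many $c$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting Pre-Images in Infinite Extensions}

Merel's theorem \cite{Me} bounds the torsion of an elliptic curve over a number
field in terms of the degree of the field. Bounds of this kind can survive in
extensions of infinite degree. For instance, Chou \cite{Ch} showed that an
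elliptic curve over $\QQ$ has at most $163$ torsion points over the maximal
abelian extension of $\QQ$.

The dynamical counterpart of Merel's theorem that concerns us is about the
polynomials $f_c(x):=x^2+c$ and the sets
\[
\Gamma(a,c):=\{x\in\Qbar: f_c^N(x)=a\text{ for some }N\ge1\},
\]
where $f_c^N$ is the $N$-fold iterate.

\begin{thm}[\cite{FHI,JX}]\label{old}
Let $K$ be a number field of degree at most $D$, and let $a,c\in K$. The number
of $x\in\Gamma(a,c)$ with $[K(x)\col K]\le B$ is bounded in terms of $B$, $D$,
and $a$.
\end{thm}

Faber, Hutz, Ingram, Jones, Manes, Tucker, and Zieve \cite[Thm.~1.2]{FHI} proved
this for $a$ outside a finite set depending on $BD$. Ji and Xie
\cite[Thm.~1.9]{JX} removed the exceptions, and in fact treated every
non-isotrivial one-parameter family of rational maps. Both proofs rest on
finiteness theorems for points of bounded degree.

We show that the degree over $K$ need not be bounded. Put $K^{(0)}=K$, and let
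$K^{(r+1)}$ be the maximal abelian extension of $K^{(r)}$.

\begin{thm}\label{main}
Let $B,D\ge1$ and $r\ge0$ be integers, and let $a\in\Qbar$. There is a constant
$\kappa(B,D,r,a)$ such that
\[
\#\{x\in\Gamma(a,c):[K^{(r)}(x)\col K^{(r)}]\le B\}\le\kappa(B,D,r,a)
\]
whenever $K$ is a number field of degree at most $D$ containing $a$, and
$c\in K\smallsetminus\{0,-2\}$.
\end{thm}

The case $r=0$ gives Theorem~\ref{old}, since there any single value of $c$ is
handled by heights. For $r\ge2$ the two exclusions are necessary. Indeed, the
pre-images under $f_0$ and $f_{-2}$ have the forms $a^{1/2^N}$ and
$t^{1/2^N}+t^{-1/2^N}$, where $a=t+t^{-1}$. They all lie in $K^{(2)}$, and there
are infinitely many of them unless $a=c=0$.

For a single map, abelian points in backward orbits were studied by Andrews and
Petsche \cite{AP} and by Ferraguti, Ostafe, and Zannier \cite{FOZ}. The
Andrews--Petsche conjecture on abelian backward orbits was recently proved by
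Ferraguti and Pagano \cite{FP} and by Ji, Song, and Xie \cite{JSX}. Finiteness
for one fixed $c$ when $r=1$ belongs to that line of work, and we claim no
novelty for it. Theorem~\ref{main} is uniform in $c$ and allows any $r$.

Bounded derived length is one example of a \emph{law}, that is, a nontrivial
element $w$ of a free group. Let $K^w$ be the largest Galois extension of $K$
on whose Galois group $w$ vanishes identically. Put
\[
\EE:=\{c\in\Qbar^*: 1+2/c\text{ is an algebraic unit congruent to $1$ modulo
$8$}\}.
\]
This set contains no rational number and no algebraic integer.

\begin{thm}\label{laws}
For any law $w$, Theorem~\ref{main} holds with $K^w$ in place of $K^{(r)}$ and
with a constant $\kappa(B,D,w,a)$, provided that in addition $c\notin\EE$.
\end{thm}

Like the constant in Theorem~\ref{old}, ours are not effective. Outside finitely
many parameters, however, there is an explicit bound which does not depend
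on~$a$.

\begin{thm}\label{sharp}
Let $k$ be a number field, let $a\in k$, and put
\[
N=r+\lgf{B}+\lgf{D}+5.
\]
There are only finitely many $c$ for which one can find a field $K\supseteq k(c)$
with $[K\col k]\le D$ and a solution of $f_c^N(x)=a$ with
$[K^{(r)}(x)\col K^{(r)}]\le B$. For every $B$, $D$, and $r$, this fails for
$k=\QQ$ and $a=-1/4$ if $5$ is replaced by $4$.
\end{thm}

Thus the set in Theorem~\ref{main} has fewer than $2^{r+5}BD$ elements for all
but finitely many $c$. For $r=0$ and $B=1$, the number $5$ can be lowered to $4$
if $a$ avoids certain critical values \cite[Thm.~1.3]{FHI}. No value of $a$ is
excluded in Theorem~\ref{sharp}.

Our methods also give the true order of growth in $B$ in Theorem~\ref{old}, for
a large set of parameters.

\begin{thm}\label{linear}
Let $a\in\Qbar^*$ and $D\ge1$. There is a constant $\kappa(D,a)$ such that
\[
\#\{x\in\Gamma(a,c):[K(x)\col K]\le B\}\le\kappa(D,a)\,B
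\]
for all $B\ge1$, all number fields $K\ni a$ of degree at most $D$, and all
$c\in K$ which are integral at some prime above $2$.
\end{thm}

Linear growth is best possible, since $f_c^N(x)-a$ generally has $2^N$ roots,
each of degree at most $2^N$.

\subsection{Notation, Pre-Image Trees, and the Plan of Proof}

We write $P_n=f_c^n(0)$. For $n\ge1$ this is a monic polynomial in $c$ of degree
$2^{n-1}$. The critical values of $f_c^n$ are $P_1,\dots,P_n$. If $a$ is none of
these, then the roots of $f_c^j(x)-a$ for $0\le j\le n$ form the levels of a
binary rooted tree, and the Galois group of $f_c^n(x)-a$ embeds in the
automorphism group $W_n$ of this tree. The group $W_n$ is a Sylow $2$-subgroup
of the symmetric group of degree $2^n$, and its derived length is $n$. Every
finite $2$-group embeds in some $W_n$, and free groups are residually finite
$2$-groups, so each law fails in some $W_n$.

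Given laws $w$ and $w'$, let $w\circ w'$ be the law obtained by substituting
copies of $w'$, in disjoint sets of variables, for the variables of $w$. Put
$\delta_0=x$ and $\delta_{r+1}=[x,y]\circ\delta_r$, so that
$K^{(r)}=K^{\delta_r}$. We write $w(G)$ for the subgroup generated by the values
of $w$ on a group $G$.

The proof of Theorem~\ref{main} has two halves, as does the proof in \cite{FHI}.
The first half disposes of all but finitely many $c$. A pre-image in $K^{(r)}$
need not give a point of small degree on the curve $f_c^N(x)=a$, so we work with
all quotients of the Galois closure of this curve over the $c$-line. The second
half proves finiteness for each remaining $c$. Northcott's theorem no longer
suffices here. We prove instead that the Galois group of any infinite path in
the tree is large, by studying its ramification.

In \S\ref{geom} we count branch points, and in \S\ref{spec} we use them to
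control specializations. The second half of the argument occupies
\S\ref{fixed}. The theorems above are deduced in \S\ref{count}.

\section{Irreducibility and Branch Points}\label{geom}

Here $a\in\Qbar$ is arbitrary, $c$ is an indeterminate, and primes denote
derivatives with respect to $c$. We first verify, over $\Qbar$, the pattern
suggested in \cite[Rem.~2.6]{FHI}.

\begin{prop}\label{irred}
If $a\ne-1/4$, then $f_c^n(x)-a$ is irreducible over $\Qbar(c)$ for all $n$. If
$a=-1/4$ and $n\ge2$, its irreducible factors are $g_\pm(f_c^{n-2}(x))$, where
$g_\pm(x)=x^2\pm x+c+1/2$.
\end{prop}

\begin{proof}
Let $g\in\Qbar[c][x]$ be monic and irreducible, with a root $y$. If $g(f_c(x))$
is reducible, then $y-c$ is a square in $\Qbar(c,y)$. Taking norms, we see that
$g(c)$ is a square in $\Qbar[c]$. Note also that $Q^2+c+\beta$ is not a square
when $\beta\in\Qbar$ and $\deg Q\ge2$, because $(V-Q)(V+Q)=c+\beta$ forces
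$\deg Q\le1$.

If $a\ne-1/4$, then none of $c-a$, $c^2+c-a$, and $P_{n-1}^2+c-a$ (for $n\ge3$)
is a square, and the result follows by induction. If $a=-1/4$, then
$f_c^2(x)-a=g_+(x)g_-(x)$, and $g_\pm$ is irreducible. None of $c^2+2c+1/2$,
$c^2+1/2$, and $g_\pm(P_j)=(P_j\pm1/2)^2+c+1/4$ (for $j\ge2$) is a square, so the
same induction applies.
\end{proof}

\begin{define}
A root of $P_n-a$ is \textbf{primitive} if it is simple and is not a root of
$P_j-a$ for any $1\le j<n$.
\end{define}

\begin{prop}\label{primitive}
Let $n\ge5$. Then $P_n-a$ has at least $2^{n-2}$ primitive roots. If $a=-1/4$,
all of its roots are primitive.
\end{prop}

\begin{proof}
Put $F=P_n-a$. Suppose first that $a$ is an algebraic integer. Then so are the
roots of $F$, and they are simple because $F'\equiv1\pmod2$, as in
\cite[Prop.~4.8]{FHI}. A common root of $F$ and $P_j-a$ is also a root of
$f_c^{n-j}(a)-a$, which has degree $2^{n-j-1}$. So the number of roots which are
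not primitive is at most
\[
\sum_{j=1}^{n-1}2^{\min(j,n-j)-1}<2^{\lfloor n/2\rfloor+1}\le2^{n-2}.
\]

Now suppose that $|a|>1$ for some nonarchimedean absolute value on $\Qbar$. The
roots of $P_j-a$ have absolute value $|a|^{1/2^{j-1}}$, so every simple root of
$F$ is primitive. There are at least $2^{n-1}-2\deg\gcd(F,F')$ simple roots. It
therefore suffices to show that $\gcd(F,F')$ has degree at most $2^{n-3}$, and
degree $0$ if $a=-1/4$.

Let $\mathcal R$ be the ring of rational functions without poles on the circle
$|c|=|a|^{1/2^{n-1}}$, and let $\|\cdot\|$ be the Gauss norm for this circle. We
have
\[
F'=\sum_{j=0}^{n-1}2^jP_{n-1}P_{n-2}\cdots P_{n-j}.
\]
Each summand is dominated by its leading monomial. The ratio of the norms of the
summands $j$ and $j-1$ is $\|2P_{n-j}\|$, which strictly decreases with $j$. By
the theory of Newton polygons, $F'$ has no zero on the circle unless
$\|2P_{n-j}\|=1$ for some $j$, and in that case it has
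$\deg P_{n-j}=2^{n-j-1}$ zeros there. This is enough unless $j=1$.

It remains to treat the case $\|2P_{n-1}\|=1$, which includes $a=-1/4$. The
residue characteristic is then $2$. Write $O(2^e)$ for an element of
$\mathcal R$ of norm at most $|2|^e$, and put $p=P_{n-1}$, $q=P_{n-2}$,
$s=P_{n-3}$. These have norms $|2|^{-1}$, $|2|^{-1/2}$, $|2|^{-1/4}$, and
$c=O(2^{-1/8})$ since $n\ge5$. Moreover,
\[
s'=1+O(2^{7/8}),\quad q'=1+2ss'=1+O(2^{3/4}),\quad p'=1+2qq'=1+O(2^{1/2}).
\]
Squaring, and using $s^2=q-c$ and $q^2=p-c$, we get
\[
q'^2=1+4s+4q+O(2^{15/8}),\qquad p'^2=1+4q+4p+O(2^{15/8})=1+O(2).
\]
The element $p'$ is a unit of $\mathcal R$. Modulo $F'=2pp'+1$ we have
$2p\equiv-1/p'$, and hence $p+1/2\equiv qq'/p'$. Therefore, modulo
$F'\mathcal R$,
\begin{align*}
P_n+\tfrac14=(p+\tfrac12)^2-q^2&\equiv\frac{(p-c)(q'^2-p'^2)}{p'^2}
=4ps-4p^2+O(2^{7/8})\\
&\equiv-\frac{2s}{p'}-\frac1{p'^2}+O(2^{7/8})=-2s-1+O(2^{7/8}).
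\end{align*}
So $\gcd(F,F')$ divides an element $a+5/4+2s+O(2^{7/8})$ of $\mathcal R$. Since
$\|a+5/4+2s\|\ge|2|^{3/4}$, this element has as many zeros on the circle as
$a+5/4+2s$. That number is at most $\deg s=2^{n-4}$, and it is $0$ if $a=-1/4$.
\end{proof}

For a root $y$ of $f_c^{n-1}(x)-a$, let $\tau_y\in W_n$ be the transposition of
the two roots $\pm\sqrt{y-c}$ of $f_c^n(x)-a$. Primitive roots produce these
transpositions by a standard argument; compare \cite{St,BDGHT}.

\begin{cor}\label{inertia}
Let $n\ge5$, and let $y$ be any root of $f_c^{n-1}(x)-a$. For at least $2^{n-2}$
values $c_0\in\Qbar$, the splitting field of $f_c^n(x)-a$ over $\Qbar(c)$ has a
place above $c=c_0$ with inertia group $\langle\tau_y\rangle$.
\end{cor}

\begin{proof}
Let $g$ be the minimal polynomial of $y$. By Propositions~\ref{irred}
and~\ref{primitive}, $g(c)$ vanishes at $2^{n-2}$ or more primitive roots $c_0$
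of $P_n-a$. For such $c_0$, all roots $z$ of $f_c^{n-1}(x)-a$ lie in
$\Qbar[[c-c_0]]$, and $\prod_z(c-z)=P_n-a$ is a uniformizer. So one of the
elements $z-c$ is a uniformizer and the others are units. The inertia group is
generated by the corresponding $\tau_z$. This $z$ is a root of $g$, so a
conjugate place has inertia group $\langle\tau_y\rangle$.
\end{proof}

\section{Specialization and Galois groups}\label{spec}

Fix a number field $k$ and an element $a\in k$. We show that, beyond a level
depending only on the degree of $c$, each step of the tower of splitting fields
is as large as possible for all but finitely many $c$.

\begin{thm}\label{maximal}
Suppose $2^n>16D$. For all but finitely many $c_1\in\Qbar$ with
$[k(c_1)\col k]\le D$, the polynomial $f_{c_1}^n(x)-a$ is separable, and its
Galois group over $k(c_1)$ contains the transposition of $x$ and $-x$ for every
root $x$.
\end{thm}

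The Diophantine input is the one used in \cite[Thm.~4.3]{FHI}.

\begin{thm}[Vojta \cite{Vo}, Song--Tucker {\cite[Prop.~2.3]{ST}}]\label{stv}
Let $\phi\colon Z\to Z'$ be a nonconstant morphism of smooth projective curves
over a number field $k'$, with ramification divisor $R$. Only finitely many
$P\in Z(\Qbar)$ satisfy both $k'(P)=k'(\phi(P))$ and
$[k'(P)\col k']<\deg R/(2\deg\phi)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Let $\Omega$ be the splitting field of $f_c^n(x)-a$ over $k(c)$. By
Corollary~\ref{inertia}, the $2$-group $\Gal(\Omega/k(c))$ contains the normal
subgroup $V$ generated by all the $\tau_y$. Discard the roots of
$P_1-a,\dots,P_n-a$. For any other $c_1$, the Galois group in the theorem is
identified with the decomposition group $H$ of a place of $\Omega$ above $c_1$.

Suppose $H\not\supseteq V$. Choose a subgroup $H'$ of index $2$ in $HV$ which
contains $H$. Some $\tau_y$ lies in $HV\smallsetminus H'$. By
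Corollary~\ref{inertia}, the quadratic extension $\Omega^{H'}/\Omega^{HV}$ has at
least $2^{n-2}$ geometric ramification points. In particular the two fields have
the same constant field $k'$, and they define a double cover
$\phi\colon Z\to Z'$ over $k'$ with
\[
\frac{\deg R}{2\deg\phi}\ge2^{n-4}>D.
\]
Since $H\subseteq H'$, our place has residue field $k(c_1)$ on both $Z$ and $Z'$.
Theorem~\ref{stv} leaves finitely many possibilities for $c_1$, and there are
finitely many pairs $(H,H')$.
\end{proof}

\begin{cor}\label{generic}
Suppose the law $w$ fails in $W_j$, and put $N=\lgf{D}+4+j$. For all but
finitely many $c$ with $[k(c)\col k]\le D$, no root of $f_c^N(x)-a$ lies in
$k(c)^w$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{maximal} for each $n$ with $N-j<n\le N$. A comparison of
orders shows that the Galois group $G$ of $f_c^N(x)-a$ over $k(c)$ contains every
element of $W_N$ which fixes level $N-j$. So $G$ contains a copy of $W_j$ acting
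on the $2^j$ roots above any given vertex of that level. The nontrivial normal
subgroup $w(W_j)$ of this transitive group fixes none of those roots. Hence
$w(G)$ fixes no root.
\end{proof}

\section{Ramification and group laws}\label{fixed}

We now fix $c\in\Qbar\smallsetminus\{0,-2\}$ and write $f=f_c$. A \textbf{branch}
is a sequence $(y_n)_{n\ge0}$ of distinct algebraic numbers with
$f(y_{n+1})=y_n$. Given a branch and a number field $K$ containing $c$ and $y_0$,
put $K_n=K(y_n)$. Let $M$ be the Galois closure of $\bigcup K_n$ over $K$, and
put $G=\Gal(M/K)$. This is a pro-$2$ group. It is infinite, because the $y_n$
have bounded height \cite[Lem.~4.2]{FHI}.

\begin{thm}\label{branch}
The group $G$ is not solvable. If $c\notin\EE$, then $G$ satisfies no law.
\end{thm}

In proving this we may \emph{shift}, by which we mean enlarging $K$ and deleting
an initial segment of the branch. This replaces $G$ by a quotient of a subgroup.
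Only finitely many $y_n$ are periodic, since such terms lie in the cycle of
$y_0$. Only finitely many lie in $\PC:=\{P_j:j\ge1\}$, since otherwise $y_0=P_j$
for infinitely many $j$, which would make $\PC$ finite. So we assume from now on
that no $y_n$ is periodic or lies in $\PC$, and that $K$ contains $\sqrt{-1}$ and
the fixed points of $f$.

\subsection{Local Behavior of a Branch}

Call the branch \textbf{stable} if $[K_{n+1}\col K_n]=2$ for all large $n$. This
is equivalent to $[K_n\col K]\gg2^n$, so it is unaffected by shifting. The
valuation arguments in the next two lemmas are of the kind used in
\cite{JL,AHPW}.

\begin{lem}\label{growth}
Fix a nonarchimedean absolute value on $\Qbar$. Suppose $u_n\in K_n^*$ satisfy
$u_n=u_{n+1}(u_{n+1}+\lambda_n)$, where either $|u_0|>1$ and all
$|\lambda_n|\le1$, or $|u_0|<1$ and all $|\lambda_n|\le\epsilon<1$. Then for all
large $n$ we have $|u_{n+1}|^2=|u_n|\ne1$, and $K_{n+1}/K_n$ is ramified at this
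place. In particular, the branch is stable.
\end{lem}

\begin{proof}
In the first case $|u_{n+1}|^2=|u_n|$ for all $n$. In the second case all
$|u_n|<1$, and they increase. If $|u_{n+1}|\le\epsilon$ then
$|u_n|\le\epsilon|u_{n+1}|$, so this happens finitely often. Otherwise
$|u_n|=|u_{n+1}|^2$. In both cases the ramification index of $K_n/K$ is
$\gg2^n$, while each step has degree at most $2$.
\end{proof}

\begin{lem}\label{local}
If the branch is not stable, then $c\in\EE$ and the inertia subgroups of $G$
above $2$ are finite.
\end{lem}

\begin{proof}
Let $\alpha$ be a fixed point of $f$ and put $z_n=y_n-\alpha$, so that
$z_n=z_{n+1}(z_{n+1}+2\alpha)$. Consider a place above $2$, and put
$\lambda=|2\alpha|$. The relation $(2\alpha)^2-2(2\alpha)+4c=0$ shows that
$\lambda<1$ if and only if $|4c|<1$. There are four cases.

(a) If $\lambda\le1<|z_0|$, then Lemma~\ref{growth} applies with $u_n=z_n$.

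(b) If $\lambda<1$ and $|z_0|\le1$, then $z^2+2\alpha z$ reduces to the Frobenius
map. Hence $|f^s(y_0)-y_0|<1$ for some $s\ge1$. The elements $u_n=f^s(y_n)-y_n$
satisfy
\begin{equation}\label{rec}
u_n=u_{n+1}(u_{n+1}+2y_{n+1}),
\end{equation}
and $|2y_{n+1}|\le\max(|2|,\lambda)$. Again Lemma~\ref{growth} applies.

(c) If $\lambda=1$ and $|z_0|\le1$, then each polynomial $z^2+2\alpha z-z_n$ has
separable reduction. The same holds along each conjugate branch, so $M/K$ is
unramified at this place.

(d) If $\lambda>1$, then $|z_{n+1}|\le\max(\lambda,|z_n|^{1/2})$. So
$|z_n|\le\lambda$ for all $n\ge m$, where $m$ depends only on $\lambda$ and
$|z_0|$. For such $n$, the element
$y_{n+1}^2=\alpha^2\bigl(1+4z_n/(2\alpha)^2\bigr)$ is a square in the completion
of $K_n$. This also holds along each conjugate branch, so the decomposition
group is finite.

As the branch is not stable, only (c) and (d) occur. Thus the inertia groups are
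finite, and $|2/c|\le|8|$ at every place above $2$.

Next suppose that $|c|<1$ or $|c+2|<1$ at a place above an odd prime $p$. If
$|y_0|>1$, then Lemma~\ref{growth} applies to $z_n$. It also applies if $|c|<1$
and $|y_0|<1$, on choosing $\alpha$ with $|\alpha|<1$. In the remaining cases,
the reduction of each conjugate branch has the form $(t_n)$ if $|c|<1$, or
$(t_n+t_n^{-1})$ if $|c+2|<1$. Here $t_n\in\overline{\FF}_p^*$ and
$t_{n+1}^2=t_n$, and we may use the same $t_0$ for all conjugates.

If some $t_n$ has even order, then $2^j$ divides the order of $t_{n+j}$. The
degree of $t_{n+j}$ over $\FF_p$ is then $\gg2^j$, and the branch is stable.
Otherwise each $t_{n+1}$ is the unique square root of $t_n$ of odd order. Then
all conjugate branches have the same reduction, and no term reduces to $0$. But
two distinct conjugate branches first differ by a sign, so there is only one
conjugate branch. This is impossible because $G$ is infinite.

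Hence $|c+2|=|c|\ge1$ at all places of odd residue characteristic, and so
$c\in\EE$.
\end{proof}

\subsection{Infinite Ramification}

A theorem of Ab\'ert \cite[Thm.~1.1]{Ab} says that a permutation group on an
infinite set $X$ satisfies no law if, for every finite $Y\subset X$, the
pointwise stabilizer of $Y$ fixes no point outside $Y$. We use it when $X$ is the
set of infinite paths from the root of a tree. A \emph{cone of level $n$} is the
set of paths through one vertex of level $n$.

\begin{lem}\label{abert}
Let $H$ be a group of automorphisms of a rooted tree which is transitive on $X$.
Suppose that, for arbitrarily large $n$, some element of $H$ has nonempty support
contained in a cone of level $n$. Then $H$ satisfies no law.
\end{lem}

\begin{proof}
Given a finite set $Y$ and $x\notin Y$, take $n$ so large that the cone of level
$n$ containing $x$ misses $Y$. Some conjugate of the given element moves $x$, and
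this conjugate fixes $Y$ pointwise.
\end{proof}

\begin{prop}\label{ramified}
If infinitely many primes of $K$ ramify in $M$, then $G$ satisfies no law.
\end{prop}

\begin{proof}
The group $G$ acts faithfully and transitively on the set $X$ of conjugates of
the branch. Given $n$, choose an odd prime $\mathfrak P$ of $M$, ramified over
$K$, at which $c$ and $y_0$ are integral and at which $f^j(y_0)-y_0$ and
$P_j-y_0$ are units for $1\le j\le n$. Let $g_n\ne1$ lie in its inertia group.

Suppose $g_n$ moves $(x_i)\in X$, and let $x_m$ be the first term moved. Then
$g_nx_m=-x_m$, so $x_m\equiv0$ and $P_m\equiv y_0\pmod{\mathfrak P}$. Hence $m>n$
and $x_n\equiv P_{m-n}$. Let $m_0$ be the least positive integer with
$P_{m_0}\equiv y_0$. If $m>m_0$, then $y_0$ is periodic modulo $\mathfrak P$ and
$m-m_0>n$. In that case $x_n\equiv f^{m-m_0-n}(y_0)$ is the unique point of the
cycle which $f^n$ sends to $y_0$. So there are at most two possibilities for
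$x_n$ modulo $\mathfrak P$. The roots of $f^n(x)-y_0$ are distinct modulo
$\mathfrak P$. Thus $g_n$ fixes level $n$, and its support lies in at most two
cones of that level.

After conjugation we may assume that $g_n$ moves $(y_i)$. The cones then have
vertices $y_n$ and $y_n'$, possibly equal. Let $\ell_n\le n$ be the largest index
such that $y_n'$ lies above $y_{\ell_n}$. If the $\ell_n$ are unbounded,
Lemma~\ref{abert} applies to $G$. Otherwise choose $\ell$ larger than all
$\ell_n$. The lemma then applies to the stabilizer of $y_\ell$, acting on the
cone of $y_\ell$.
\end{proof}

\subsection{Finite Critical Orbits}

In this subsection $\PC$ is finite. Then $c$ is an algebraic integer, so the
branch is stable by Lemma~\ref{local}. Fix an absolute value on $\Qbar$ above
$2$.

\begin{lem}\label{nonsquare}
Let $Q\in K[x]$ be monic with coefficients of absolute value at most $1$. Suppose
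some coefficient of odd degree has absolute value greater than $|2|$. Then
$Q(y_n)$ is not a square in $K_n$ for large $n$.
\end{lem}

\begin{proof}
We are in case (a) or (b) of the proof of Lemma~\ref{local}. In case (a) put
$x_n=t_n=1/y_n$. In case (b) put $x_n=y_n$ and $t_n=U(y_n)$, where
$U(x)=f^s(x)-x$. Then $|x_n|\le1$, and respectively
\begin{equation}\label{step}
x_{n-1}=x_n^2/(1+cx_n^2)\qquad\text{or}\qquad x_{n-1}=x_n^2+c.
\end{equation}
Let $E_n$ be the completion of $K_n$, with valuation ring $\OO_n$ and uniformizer
$\pi_n$. After shifting, every $E_n/E_{n-1}$ is ramified quadratic, and
$|t_n|=|\pi_n|^e$ for a fixed integer $e\ge1$.

Let $\sigma_n$ generate $\Gal(E_n/E_{n-1})$, and put
$\theta_n=|\sigma_n\pi_n/\pi_n-1|$. The valuations of $\Tr\pi_n$ and $2\pi_n$
are different, so $\theta_n\ge|2|$. The different of $E_n/E_0$ has absolute value
$\Delta_n=\prod_{i=1}^n\theta_i|\pi_i|$. Our main task is to show that
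$\theta_n\to|2|$.

We first show that $\Delta_n\to0$. Fix $j$ with $2^j>e$. If $(x_i')$ is a
conjugate of $(x_i)$, then \eqref{step} gives
$|x_i'-x_i|^2\le\max(|x_{i-1}'-x_{i-1}|,|2|)$. So the conjugates of $t_n$ over
$E_{n-j}$ lie within $|2|^{1/2^j}$ of $t_n$. Let $\Pi$ be the minimal polynomial
of $\pi_n$ over $E_{n-j}$. By Euler's formula,
$\beta=\pi_n^{2^j-1}/\Pi'(\pi_n)$ has trace $1$ over $E_{n-j}$. Hence
\[
|\Tr_{E_n/E_{n-j}}(\beta t_n)-t_n|\le|2|^{1/2^j}\Delta_{n-j}/\Delta_n.
\]
If $\Delta_n$ had a positive limit, the right side would be less than $|t_n|$ for
large $n$. Then $|t_n|\in|E_{n-j}^*|$, so $2^j$ would divide $e$, which is false.

The module of differentials $\Omega_n=\Omega_{\OO_n/\OO_0}$ is generated by
$d\pi_n$, and its annihilator is the different. Choose $m$ with $2^m>e$ and
$\Delta_m<|et_0|$. Write $t_m=h(\pi_m)$, with $h\in\OO_0[x]$ of degree less than
$2^m$. The nonzero terms of $h(\pi_m)$ have distinct valuations, as do those of
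$h'(\pi_m)$. So the coefficient of $x^e$ in $h$ is a unit, and
$|h'(\pi_m)|\ge|e\pi_m^{e-1}|>\Delta_m$. Thus $dt_m\ne0$, and therefore
$dx_m\ne0$ in $\Omega_m$.

For $n\ge m$, the first map in the exact sequence
\[
\OO_n\otimes_{\OO_m}\Omega_m\longrightarrow\Omega_n\longrightarrow
\Omega_{\OO_n/\OO_m}\longrightarrow0
\]
is injective, since the lengths add by transitivity of the different. So
$dx_m\ne0$ in $\Omega_n$. But \eqref{step} shows that $dx_m\in2^{n-m}\Omega_n$.
Hence $\Delta_n<|2|^{n-m}$. Since $\prod_{i\ge1}|\pi_i|=|\pi_0|$, the products
$\prod_{i\le n}(\theta_i/|2|)$ are bounded. Their factors are at least $1$, so
$\theta_n\to|2|$.

Next, $|y_n-b|\to\max(1,|b|)$ for every $b\in\Qbar$. This is clear in case (a),
and when $|b|>1$. Otherwise it follows from
$1\ge|y_n-b|\ge|t_n-U(b)|\ge|t_n|$, which holds for large $n$. Consequently
$|R(y_n)|$ tends to the largest absolute value of a coefficient of $R$, for every
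polynomial $R$.

Finally suppose $Q(y_n)=v^2$ with $v\in E_n$. Writing $v$ in the basis $1,\pi_n$
gives $|\sigma_nv\pm v|\le\theta_n|v|$. Since $\sigma_ny_n=-y_n$, we get
\[
|Q(-y_n)-Q(y_n)|\le\theta_n^2\,|Q(y_n)|.
\]
If this held for infinitely many $n$, all coefficients of $Q(-x)-Q(x)$ would have
absolute value at most $|4|$, contrary to hypothesis.
\end{proof}

For $I\subseteq\PC$, put $Q_I(x)=\prod_{q\in I}(x-q)$.

\begin{lem}\label{independent}
If $I\ne\varnothing$, then $Q_I(y_n)$ is not a square in $K_n$ for large $n$.
\end{lem}

\begin{proof}
Call $I$ \emph{bad} if $Q_I(y_n)$ is a square in $K_n$ for infinitely many $n$.
For integral $x$ and $x'$ we have
\begin{equation}\label{contract}
|f(x)-f(x')|\le|x-x'|\max(|x-x'|,|2|),
\end{equation}
so distinct periodic points have distinct reductions. If $I$ is a nonempty set of
periodic points, the reduction of $Q_I$ is therefore not a polynomial in $x^2$.
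By Lemma~\ref{nonsquare}, such a set is not bad.

For large $n$, the norm of $y_n-q$ to $K_{n-1}$ is $f(q)-y_{n-1}$. So if $I$ is
bad, then so is the set $f_*I$ of points having an odd number of pre-images in
$I$. Repeating this leads to a bad set of periodic points, which must be empty.
Hence, if there is a nonempty bad set, there is one with $f_*I=\varnothing$. It
must be $I=\{q,-q\}$, where $q=P_m\ne0$ is the last nonperiodic point of $\PC$
and $-q$ is periodic.

Now $Q_I(y_n)=y_{n-1}-f(q)$ and $K_n=K_{n-1}(\sqrt{y_{n-1}-c})$. So one of
$\{f(q)\}$ and $\{c,f(q)\}$ is bad. It is the second, because $f(q)$ is periodic.
Lemma~\ref{nonsquare} gives $|c+f(q)|\le|2|$, that is, $|q|^2\le|2|$.

Put $d_j=|P_j-f^j(-q)|$. Then $d_1=|q|^2$, and by \eqref{contract} the $d_j$ are
nonincreasing with $d_2\le|2q^2|$. The periodic points $f^m(-q)$ and $-q$ have
the same reduction, so they are equal, and $d_m=|2q|$. As $0<|q|<1$, this forces
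$m=1$. But then $q=c$ and $f(-c)=-c$, so $c\in\{0,-2\}$, which we have excluded.
\end{proof}

The next proof uses a Frattini argument, as in \cite{BGJT}. It also uses the
following result of Bartholdi and Nekrashevych \cite[\S\S3--5]{BN}. If $\PC$ is
finite and $c\ne0,-2$, then the iterated monodromy group of $f$ is weakly branch.
This means that it is transitive on each level of the pre-image tree, and that
each cone contains the support of a nontrivial element.

\begin{prop}\label{pcf}
If $\PC$ is finite, then $G$ satisfies no law.
\end{prop}

\begin{proof}
Shift so that $[K_{n+1}\col K_n]=2$ for all $n$. Then $M$ contains every iterated
pre-image of $y_0$. Let $\mu$ be the group of all $2$-power roots of unity, and
let $\zeta_n$ generate $\mu\cap K_n$. Since $\sqrt{-1}\in K$, the only quadratic
extension of $K_n$ in $K_n(\mu)$ is $K_n(\sqrt{\zeta_n})$.

We claim that $\mu\cap K_n$ is eventually constant. If $\zeta_{n+2}\notin K_{n+1}$,
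then $\zeta_{n+1}(y_{n+1}-c)$ is a square in $K_{n+1}$. Let $\nu$ be the norm of
$\zeta_{n+1}$ to $K_n$; then $\nu\,(y_n-P_2)$ is a square in $K_n$. If
$\zeta_{n+1}\in K_n$, then $\nu$ is a square. If not, then $\zeta_n(y_n-c)$ is a
square in $K_n$, and $\nu$ is a power of $\zeta_n$. So $y_n-P_2$ or
$(y_n-P_1)(y_n-P_2)$ is a square in $K_n$. As $P_1\ne P_2$,
Lemma~\ref{independent} proves the claim.

Let $\zeta$ generate $\mu\cap\bigcup K_n$. Applying Lemma~\ref{independent} over
$K(\sqrt\zeta)$, choose $n$ such that $F:=K_n$ contains $\zeta$ and no $Q_I(y_n)$
with $I\ne\varnothing$ is a square in $F(\sqrt\zeta)$.

Let $L$ be generated over $F(t)$ by all iterated pre-images of an indeterminate
$t$. Then $A=\Gal(L/F(t))$ is a pro-$2$ group, and $L/F(t)$ is unramified outside
$\PC\cup\{\infty\}$. The group $A$ is closed and contains the iterated monodromy
group, so it satisfies no law by Lemma~\ref{abert}. A decomposition group above
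$t=y_n$ is isomorphic to the Galois group over $F$ of the iterated pre-images of
$y_n$, which is a quotient of a subgroup of $G$. It suffices to show that this
decomposition group equals $A$.

If it does not, then $t=y_n$ splits in a quadratic subextension of $L/F(t)$. This
has the form $F(t,\sqrt{\gamma Q_I(t)})$ with $\gamma\in F^*$ and
$I\subseteq\PC$, and $\gamma Q_I(y_n)$ is a square in $F$. Each $t-P_j$ is a
square in $L$, being up to sign the product of $x-c$ over the roots of
$f^{j-1}(x)=t$. Hence $\sqrt\gamma\in L$. Expansion at infinity embeds $L$ in
$\bigcup_jF(\mu)((t^{-1/2^j}))$, so $\sqrt\gamma\in F(\mu)$ and thus
$\sqrt\gamma\in F(\sqrt\zeta)$. By the choice of $n$ we get $I=\varnothing$. Then
$\gamma$ is a square in $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branch}]
By Proposition~\ref{pcf} we may assume that $\PC$ is infinite.

Suppose the branch is stable, as it is when $c\notin\EE$. Shift so that $M$
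contains all iterated pre-images of $y_0$. We show that infinitely many primes
ramify, which is a special case of \cite[Thm.~5]{BIJ}. As above, each $P_n-y_0$
is a square in $M$. If finitely many primes ramified, these numbers would lie in
finitely many classes of $K^*/K^{*2}$. Some curve $\gamma Y^2=f^3(X)-y_0$ of
genus $3$ would then have infinitely many $K$-points with $X\in\PC$, contrary to
Faltings' theorem. So $G$ satisfies no law, by Proposition~\ref{ramified}.

Suppose the branch is not stable and $G$ is solvable. By
Proposition~\ref{ramified} and Lemma~\ref{local}, finitely many primes ramify in
$M$, and the inertia groups above $2$ are finite. Since $G$ is infinite, some
term of its closed derived series is open and has infinite abelianization. This
gives an infinite abelian pro-$2$ extension of a number field, contained in $M$.
Its inertia groups at odd primes are finite by local class field theory. So all
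of its inertia groups together generate a finite group, contradicting the
finiteness of the class number.
\end{proof}

\section{Bounds on pre-images}\label{count}

We begin by absorbing $B$, and the choice of $K$, into the law.

\begin{lem}\label{descent}
Let $F\subseteq K$ be number fields with $a,c\in F$. If $x\in\Gamma(a,c)$
satisfies $[K^w(x)\col K^w]\le B$, then $x\in F^{w'}$, where
$w'=\delta_j\circ w\circ\delta_m$ for $j=\lgf{B}$ and any $m\ge\lgf{[K\col F]}$.
\end{lem}

\begin{proof}
Let $G$ be the Galois group of the Galois closure of $F(x)/F$, a finite
$2$-group. A subgroup of index at most $2^i$ in a $2$-group contains the $i$th
derived subgroup. So the image $H$ of $\Gal(\Qbar/K)$ in $G$ contains
$\delta_m(G)$. The image of $\Gal(\Qbar/K^w)$ is $w(H)$, and the stabilizer of
$x$ in it has index at most $2^j$. Hence $x$ is fixed by
$\delta_j(w(H))\supseteq w'(G)$.
\end{proof}

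\begin{proof}[Proof of Theorems~\ref{main} and~\ref{laws}]
For Theorem~\ref{main}, take $w=\delta_r$. By Lemma~\ref{descent}, the set to be
bounded lies in
\[
S_c:=\Gamma(a,c)\cap\QQ(a,c)^{w'},
\]
where $w'$ depends only on $w$, $B$, and $D$. If $w=\delta_r$, then $w'$ is again
of this form. The set $S_c$ does not depend on $K$. By Corollary~\ref{generic}
with $k=\QQ(a)$, there is an $N$ such that $\#S_c<2^N$ for all but finitely many
of the parameters $c$ under consideration.

It remains to show that $S_c$ is finite for each of the others. Joining each
$x\ne a$ to $f_c(x)$ makes $S_c\cup\{a\}$ a locally finite tree. If it were
infinite, it would contain a branch with $y_0=a$, by K\"onig's lemma. The group
of this branch over $\QQ(a,c)$ would satisfy $w'$, contrary to
Theorem~\ref{branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may fix $D'=[k(c)\col k]$. By Lemma~\ref{descent}, the solution $x$ and its
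images under $f_c$ lie in $k(c)^{(r')}$, where $r'=r+\lgf{B}+\lgf{(D/D')}$. The
law $\delta_{r'}$ fails in $W_{r'+1}$, and $\lgf{D'}+5+r'\le N$. So
Corollary~\ref{generic} gives the finiteness.

For $a=-1/4$ and $n=\lgf{D}+4$, infinitely many pairs $(y,c)$ satisfy
$f_c^n(y)=a$ and $[\QQ(y,c)\col\QQ]\le D$, by \cite[Rem.~4.6]{FHI}. Take
$K=\QQ(y,c)$. Every solution of $f_c^{r+\lgf{B}}(x)=y$ has degree at most $B$
over $K^{(r)}$ and satisfies $f_c^{N-1}(x)=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
For $x\in\Gamma(a,c)$, let $n\ge0$ be least with $f_c^n(x)=a$. We will find
$m=m(D,a)$ such that $[\QQ(c,x)\col\QQ]\ge2^{n-m}$. The points being counted then
have $2^n\le2^mBD$, so there are at most $2^{m+1}BD$ of them.

We may assume that $n$ is large in terms of $D$ and $a$. Choose an absolute value
on $\Qbar$ with $|2|=1/2$ and $|c|\le1$. There are finitely many possibilities
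for $|a|$. If $|a|>1$, then $|x|=|a|^{1/2^n}$, and the ramification index gives
the required bound.

Suppose $|a|\le1$. Choose $s\ge1$ with $|f_c^s(a)-a|<1$, and put
\[
U(z)=f_c^s(z)-z,\qquad y_i=f_c^{n-i}(x),\qquad\ell_i=-\log_2|U(y_i)|.
\]
By \eqref{rec}, all $\ell_i$ are positive and
$\ell_{i+1}\le\max(\ell_i/2,\ell_i-1)$. It therefore suffices to find an index
$i$ such that $i$ and $\ell_i$ are bounded in terms of $D$ and $a$. For then
$0<\ell_n\le2^{m-n}$, and the ramification index of $\QQ(c,x)$ is at least
$2^{n-m}$.

Put $j=\lgf{D}+5$. We have $|y_i|\ge|a|$ for some $i\in\{j,j+1\}$. Otherwise
$|c|=|y_j-y_{j+1}^2|<|a|$, and so $|f_c^j(y_j)|<|a|$, which is absurd. Since
$U(-y_i)-U(y_i)=2y_i$, one of $|U(\pm y_i)|$ is at least $|2a|$. By
Theorem~\ref{maximal}, $y_i$ and $-y_i$ are conjugate over $\QQ(a,c)$ for all but
finitely many $c$. For these $c$ we replace $x$ by a conjugate if necessary, and
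obtain $\ell_i\le-\log_2|2a|$.

For each remaining $c$, fix the absolute value and $s$. Fix also an index
$i\ge1$ which exceeds the period of $a$ if $a$ is periodic. By minimality of $n$,
the point $y_i$ is not periodic, so $\ell_i$ is finite. There are finitely many
possibilities for $y_i$, and so $\ell_i$ is bounded.
\end{proof}

\begin{remark}
We have not removed the hypothesis $c\notin\EE$ from Theorem~\ref{laws}. For
given $B$, $D$, $w$, and $a$, Corollary~\ref{generic} leaves only finitely many
$c\in\EE$ in doubt. For these, the one case not covered is a branch which is not
stable and whose field $M$ is finitely ramified, with finite inertia above $2$.
Our class field theory argument for that case uses solvability. We have also not
proved Theorem~\ref{linear} for $a=0$, or for parameters with a pole at every
prime above $2$.
\end{remark}

\end{document}
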